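\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\cs}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\OS}{\mathrm{OS}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Small step walks avoiding a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

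\begin{abstract}
The generating function of square lattice walks avoiding a quadrant is known to be an algebraic series plus a simple combination of quadrant series. We extend this to every non-singular small step model with a finite group, for arbitrary positive weights and starting point. If $C$ and $Q$ count walks that start from the same point of the first quadrant and stay, respectively, in three quadrants and in one, then $(2\pi-\theta)C+\theta Q$ is algebraic, where $\theta$ is the angle of the model. This implies a conjecture of Bousquet-M\'elou and Wallner.

We then decide, for each model and starting point, whether $C$ is algebraic, D-finite or D-algebraic in the length variable. The answer was known for the variables that record the endpoint, and turns out to be the same.

Finally, when the group is infinite, no non-zero series counting walks between two fixed points is D-finite, whatever the weights.
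\end{abstract}

\maketitle

\section{Introduction}

A \emph{model} is a set of steps $\cS\subset\{-1,0,1\}^2\setminus\{(0,0)\}$, with a weight $w_s>0$ for each $s\in\cS$. All our models are \emph{non-singular}: no closed half-plane bounded by a line through the origin contains $\cS$. For walks that start in the corner of the quadrant $\{i>0,\,j>0\}$ and stay in it, the nature of the generating function $Q(x,y)\equiv Q(x,y;t)$ is well understood. Here $t$ records the length, and $x,y$ the endpoint. This series is D-finite exactly when a certain group $G$ is finite, and algebraic exactly when, in addition, an \emph{orbit sum} vanishes~\cite{BK,BMM,DEPR,KR}. When $G$ is infinite, D-algebraicity is governed by a \emph{decoupling} property~\cite{BBMR,Dr,DH,DHRS,HS}.

Bousquet-M\'elou~\cite{BM16} opened the study of walks in the non-convex cone
\[
\cC=\{(i,j)\in\zs^2: i>0\text{ or }j>0\}.
\]
(We translate her cone by $(1,1)$, which multiplies all series by $xy$.) For the square lattice and the diagonal lattice, she proved that the generating function $C(x,y)$ of walks starting from $(1,1)$ differs by an algebraic series from
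\begin{equation}\label{third}
\tfrac13\big(Q(x,y)-Q(\bx,y)-Q(x,\by)\big),\qquad \bx=1/x,\quad \by=1/y.
\end{equation}
She asked whether $C$ is D-finite for every model with a finite group, whether it always differs by an algebraic series from a simple series related to $Q$, and whether it is algebraic for the four algebraic quadrant models.

Several cases have been settled since. Bousquet-M\'elou and Wallner~\cite{BMW} solved king walks, and conjectured an analogue of~\eqref{third} for the seven \emph{Weyl models}; four of these remained open. The three Kreweras models are algebraic~\cite{BM23}. Some series with fixed endpoints follow from results on winding angles~\cite{Budd,EP20}, and diagonally symmetric models are studied in~\cite{DT,RT}. The most general result is due to Elvey Price~\cite{EP}: for all weighted models, $C$ has the same nature as $Q$ \emph{as a function of $x$ or $y$}. That classification does not cover the variable $t$. In this variable, Mustapha~\cite{Mu} proved that excursions are not D-finite for the 51 unweighted models with an infinite group.

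Our first result answers the three questions above positively. A model has an angle $\theta\in(0,\pi)$, the opening of the quadrant once the steps have been centred and decorrelated. We prove that if $G$ is finite, and walks start at any point of the first quadrant, then
\[
C(x,y)+\frac{\theta}{2\pi-\theta}\,Q(x,y)\quad\text{is algebraic over }\cs(x,y,t).
\]
The constant is $1/3$ for the square lattice, $1/5$ for tandem walks, $1/2$ for Kreweras' walks and $3/5$ for Gessel's walks. A similar statement holds for every starting point in $\cC$. Our second result is the classification of $C$ in the variable $t$. In particular, for each of the 74 unweighted models started from $(1,1)$, the series $C$ and $Q$ have the same nature in all three variables, as conjectured by Dreyfus and Trotignon~\cite{DT}. Our third result is that, when $G$ is infinite, the length series of walks between two given points is never D-finite, unless it is zero. This holds even when the critical exponent is rational, so that the arithmetic argument of~\cite{BRS,Mu} is not available.

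We start from the analytic framework of Elvey Price~\cite{EP}, which builds on~\cite{FIM}. Cutting $\cC$ into three quadrants, the resulting difference equation on the kernel curve, and its integral solution are all due to him. We rederive them in the form that we need. Controlling polar parts in order to get algebraicity in $t$ is an idea of Dreyfus, Elvey Price and Raschel~\cite{DEPR}, who treat the quadrant. The new steps are a direct comparison of $C$ with $Q$, a short argument that transfers differential equations from $t$ to $x$, and a general expansion at the critical point.

Section~\ref{sec:finite} deals with finite groups, Section~\ref{sec:nature} with the classification, and Section~\ref{sec:point} with walks ending at a given point. Open questions are collected in Section~\ref{sec:final}.

\medskip
\noindent{\bf Notation.}
For $P=(i,j)$ we write $m_P=x^iy^j$. The step polynomial is $S=\sum_s w_sm_s$ and the kernel is $K=1-tS$. As $S$ has a unique minimum on $(0,\infty)^2$, we can rescale $x,y,t$ so that
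\[
S(1,1)=1,\qquad S_x(1,1)=S_y(1,1)=0,
\]
and we always do so. The angle is then given by
\[
\cos\theta=-\frac{\sum ij\,w_{i,j}}{\big(\sum i^2w_{i,j}\big)^{1/2}\big(\sum j^2w_{i,j}\big)^{1/2}} .
\]
The group $G$ is generated by the two birational involutions that preserve $S$ and fix one of $x,y$. Each of them has sign $-1$.

Walks start at a fixed point $P=(i_0,j_0)\in\cC$, and $m=m_P$. If $G$ is finite, the orbit sum is $\OS=\sum_{g\in G}\sign(g)\,m\circ g$. The series $C_{P'}(t)$ counts walks from $P$ to $P'$ with all vertices in $\cC$, and $C=\sum_{P'}C_{P'}m_{P'}$. We split $\cC$ into
\[
\cR_0=\{i>0,\ j\le0\},\qquad \cR_1=\{i>0,\ j>0\},\qquad \cR_2=\{i\le0,\ j>0\},
\]
and write accordingly $C=C^{(0)}+C^{(1)}+C^{(2)}$. These series converge for $|t|<1$ and $(x,y)$ near the torus $|x|=|y|=1$. An algebraic or differential equation holds for one of them as soon as it holds on some open subset of this domain.

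A series is \emph{D-finite} (resp.\ \emph{D-algebraic}) \emph{in a variable} if it satisfies a non-trivial linear (resp.\ polynomial) differential equation in that variable, with coefficients in $\cs[x,y,t]$. When no variable is named, we mean all of them. Both classes are stable under sums, products and algebraic substitutions, and D-algebraic functions are stable under composition; see~\cite{Li} and~\cite[Sec.~6]{BBMR}.

Finally, $\KK_0$ is the field generated by the weights. A number $t\in(0,1)$ is \emph{generic} if it is transcendental over $\KK_0$, which excludes only countably many values.

\section{Models with a finite group}\label{sec:finite}

Put $\theta_1=\theta$ and $\theta_0=\theta_2=\pi-\theta$. These are the angles of the three quadrants, and they add up to $2\pi-\theta$.

\begin{theorem}\label{thm:finite}
Assume that $G$ is finite. For every starting point $P\in\cC$, the series $C^{(0)},C^{(1)},C^{(2)}$ are D-finite. They are algebraic if $\OS=0$, and in particular if $P$ lies on a coordinate axis.

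If $P\in\cR_b$ is not on an axis, let $Q$ count walks that start from $P$, stay in $\cR_b$ and never touch the axes. Then, for $a=0,1,2$, the series
\[
C^{(a)}-(-1)^{a-b}\,\frac{\theta_b}{2\pi-\theta}\,Q
\]
is algebraic over $\cs(x,y,t)$.
\end{theorem}

\noindent{\bf Remarks}\\
1. Taking $b=1$ and summing over $a$ gives the statement of the introduction. For the square lattice, $Q(x,y)-Q(\bx,y)$ and $Q(x,y)-Q(x,\by)$ are algebraic (Section~\ref{sec:weyl}), so we recover~\eqref{third}.\\
2. Gessel's steps $\rightarrow,\nearrow,\leftarrow,\swarrow$ have $\OS=0$ when $P=(1,1)$. Hence $C$ is algebraic for the last of the four models singled out in~\cite{BM16}.\\
3. The series $C^{(b)}$ and $Q$ are power series in $t$, in one of $x,\bx$, and in one of $y,\by$. Their coefficients can thus be extracted without losing algebraicity. So if $P$ and $P'$ lie in the same open quadrant, then $C_{P'}-\frac{\theta_b}{2\pi-\theta}Q_{P'}$ is algebraic. Likewise, $C_{P'}$ is algebraic for all $P'$ if $P$ lies on an axis.\\
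4. The theorem still holds if steps between $(1,0)$ and $(0,1)$ are forbidden, as they are in~\cite{BMW}.

\medskip
In a Weyl model, $G$ acts on exponents as a reflection group, and the first quadrant is a chamber. The seven unweighted ones are the simple, diagonal, king, diabolo, tandem, double tandem and Gouyou-Beauchamps models. The following statement, for $P=(1,1)$, is the conjecture of~\cite[Sec.~3]{BMW}.

\begin{cor}[\bf Weyl models]\label{cor:weyl}
Consider a Weyl model whose group has order $2n$ and longest element $g_0$, and let $P\in\cR_1$. Whether or not steps between $(1,0)$ and $(0,1)$ are allowed, the series
\[
C-\frac1{2n-1}\sum_{g\ne g_0}\sign(g)\,Q\circ g
\]
is algebraic. So are its three parts in $\cR_0,\cR_1,\cR_2$.
\end{cor}

The next three subsections do not assume that $G$ is finite.

\subsection{Cutting the cone into three quadrants}
To a move from $P'\in\cC$ by a step $s$, we attach the series $J=tw_sC_{P'}m_{P'+s}$ and a type $(a,b)$. The index $a$ is defined by $P'\in\cR_a$. If $P'+s\in\cC$, then $b$ is defined by $P'+s\in\cR_b$. Otherwise $b=-1$ if $a=0$, and $b=3$ if $a\geq 1$. For $-1\le c\le2$, summing over all moves, let
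\[
\Phi_c=\sum_{a\le c<b}J-\sum_{b\le c<a}J .
\]
This is the net flow across one of the four half-axes. The difference $\Phi_{a-1}-\Phi_a$ is the flow into $\cR_a$ minus the flow out of it. Removing the last step of a walk therefore gives
\begin{equation}\label{flux}
KC^{(a)}=m\,\mathbf 1_{P\in\cR_a}+\Phi_{a-1}-\Phi_a,\qquad a=0,1,2.
\end{equation}
Since steps are small,
\[
\Phi_{-1}=-A(y),\quad \Phi_0=U_0(x)+yV_0(x),\quad \Phi_1=U_1(y)+xV_1(y),\quad \Phi_2=B(x).
\]
The series $U_a,V_a$ involve only non-negative powers of their argument, and $A,B$ only non-positive powers. Adding the three equations yields
\begin{equation}\label{eqC}
KC=m-A(y)-B(x).
\end{equation}

\subsection{The kernel curve and its angle}
Fix $t\in(0,1)$, and let $E\subset\mathbb P^1\times\mathbb P^1$ be the curve $K=0$. The next lemma is essentially known (see~\cite[Sec.~2]{EP}, and~\cite{FR} for the angle). We call a function $h$ \emph{even about $c$} if $h(2c-z)=h(z)$.

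\begin{lemma}\label{lem:curve}
The curve $E$ is smooth of genus one. It has a parametrization $(X(z),Y(z))$, with period lattice $\Lambda=2\pi\zs+iL\zs$, $L>0$, such that $X$ is even about $0$ and $Y$ is even about some $\vt\in(0,\pi)$. Let
\[
c_{2j}=(j-1)\pi,\qquad c_{2j+1}=(j-1)\pi+\vt .
\]
For $a$ even (resp.\ odd), the component $\cH_a$ of $\{|X|\ne1\}$ (resp.\ $\{|Y|\neq1\}$) that contains $c_a$ is an $iL$-periodic strip, symmetric about $c_a$. The right boundary of $\cH_{a-1}$ is the left boundary of $\cH_{a+1}$, and it lies inside $\cH_a$. Moreover,
\[
|Y|>1\text{ on }\cH_{-1},\quad |X|<1\text{ on }\cH_0,\quad |Y|<1\text{ on }\cH_1,\quad |X|>1\text{ on }\cH_2 .
\]
Finally, $L$ and $\vt$ are analytic in $t$, $L$ is not constant, and $\vt\to\theta$ as $t\to1$.
\end{lemma}

\begin{proof}
For $|x|=1$, Rouch\'e's theorem shows that $K(x,\cdot)$ has one root $Y_0(x)$ with $|y|<1$ and one, possibly infinite, with $|y|>1$. So the discriminant $\Delta(x)$, a quartic form, does not vanish on the unit circle. As for $t=0$, it has two zeros inside and two outside. The positive points of $E$ form an \emph{oval}. In the coordinates $(\log x,\log y)$, it is a strictly convex curve around the origin. Its extreme abscissas $x_2<1<x_3$ are simple zeros of $\Delta$. Hence the four zeros of $\Delta$ are distinct, and $E$ is smooth of genus one.

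The sets $|x|<1$ and $|x|>1$ are double covers of discs with two branch points, hence annuli, and the same holds for $y$. The four boundary circles are disjoint, and the oval crosses each of them once. The oval and one circle form a basis of the homology. Complex conjugation preserves the first and reverses the second. So if $dz$ is the multiple of $\eta=dx/(xyK_y)$ that has period $2\pi$ on the counterclockwise oval, the other period is purely imaginary.

Put $z=0$ at the rightmost point of the oval, and let $\vt$ be its highest point. The generators of $G$ act on $E$ as involutions fixing these points, hence as $z\mapsto-z$ and $z\mapsto2\vt-z$. The leftmost and lowest points are then $\pi$ and $\pi+\vt$. The description of the strips follows by going round the oval.

In logarithmic coordinates, $z$ is proportional to the time of the Hamiltonian flow of $S$. As $t\to1$, after rescaling, this flow tends to a uniform rotation on the ellipse $u^2-2uv\cos\theta+v^2=1$. The rightmost and highest points of this ellipse are proportional to $(1,\cos\theta)$ and $(\cos\theta,1)$, and their angle for this quadratic form is $\theta$. Hence $\vt\to\theta$. At $t=1$, the point $x=1$ is a zero of $\Delta$ of order exactly two. So the cross-ratio of the four zeros degenerates, and $L$ is not constant.
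\end{proof}

\begin{lemma}\label{lem:angle}
The group $G$ is finite if and only if $\vt$ does not depend on $t$. If $|G|=2n$, then $\vt=\theta=k\pi/n$ with $k$ prime to $n$.
\end{lemma}

\begin{proof}
The product of the two generators acts on $E$ as the translation by $\pm2\vt$. If it has finite order, then $\vt$ is constant by continuity. Conversely, let $\vt=\beta\pi$ be constant. If $\beta$ is rational with denominator $n$, this product has order $n$ on each curve $E$, hence has order $n$.

Suppose that $\beta$ is irrational. For complex $t$ outside a finite set, $E$ is smooth, and the product is the translation by $\pm\beta\omega$, where $\omega$ is the continuation of the period of $\eta$ on the oval. Along a loop, $\omega$ changes by a period $\lambda$. The translation is unchanged, so $\beta\lambda$ is a period, and $\lambda=0$. The monodromy thus fixes $\omega$, and changes $iL/2\pi$ by integers. Hence $e^{-L}$ is holomorphic, single-valued and bounded by $1$ outside a finite set. It is then constant, which contradicts Lemma~\ref{lem:curve}.
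\end{proof}

\subsection{Cancelling the kernel: a difference equation}\label{sec:diff}
We regard rational functions of $x,y$ as functions of $z$. Let $\KK\subset\cs$ be the algebraic closure of $\KK_0(t)$. A meromorphic function is \emph{tame} if, at each point, it has the same polar part as some element of $\KK(X,Y)$.

\begin{lemma}\label{lem:wedge}
Let $a<b$ and $\mu\in\KK(X,Y)$. Let $h$ be tame and $iL$-periodic on the closure of $\cH_a\cup\dots\cup\cH_b$. Assume that $h$ is even about $c_b$ on $\cH_b$, and that $\mu-h$ is even about $c_a$ on $\cH_a$. Then $h$ extends to a tame function on $\cs$ with the same two symmetries, and
\begin{equation}\label{shift}
h\big(z+2(c_b-c_a)\big)=h(z)+\mu(2c_a-z)-\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
Reflect the domain alternately about $c_b$ and $c_a$, and extend $h$ by the corresponding symmetry. At each stage, the old domain meets its image in a strip where this symmetry already holds, and the domains exhaust $\cs$. Both reflections preserve $\KK(X,Y)$, so tameness is kept. Finally, the left-hand side of~\eqref{shift} equals $h(2c_a-z)=\mu(2c_a-z)-(\mu-h)(z)$.
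\end{proof}

The series $\Phi_a(X,Y)$ converges on the closure of $\cH_a$. On $\cH_{a-1}\cap\cH_a$ the series $C^{(a)}$ converges too, so the right-hand side of~\eqref{flux} vanishes. Hence the formulas
\begin{equation}\label{deff}
f=\Phi_a+m\,\mathbf 1_{P\in\cR_{a+1}\cup\dots\cup\cR_2}\qquad\text{on }\cH_a,\quad -1\le a\le2,
\end{equation}
define a single meromorphic function. We have $f=B(X)$ on $\cH_2$ and $m-f=A(Y)$ on $\cH_{-1}$. These two functions are holomorphic on the closed strips, and $\Phi_0$ is holomorphic on the closure of $\cH_0\cap\cH_1$. These three sets cover the domain of $f$, so $f$ is tame. By Lemma~\ref{lem:wedge}, it extends to $\cs$. With $\Theta=2\pi-\vt$, the function $f$ is even, $m-f$ is even about $c_{-1}=-\Theta$, and
\begin{equation}\label{eqf}
f(z+2\Theta)-f(z)=m(-2\Theta-z)-m(z).
\end{equation}

Let $\gamma_x$ be the curve that separates $\cH_0$ from $\cH_2$, and $\gamma_y$ the one that separates $\cH_{-1}$ from $\cH_1$. For $|x|=|y|=1$, let $z_x\in\gamma_x$ and $z_y\in\gamma_y$ be the points, unique modulo $iL$, where $X=x$ and $Y=y$ respectively.

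Exchanging $x$ and $y$ if necessary, we can always assume that $j_0>0$. Then~\eqref{deff} shows that
\begin{equation}\label{holo}
\begin{array}{l}
f\text{ is holomorphic between }\gamma_x\text{ and }-\gamma_x,\\
m-f\text{ is holomorphic between }-2\Theta-\gamma_x\text{ and }\gamma_x,
\end{array}
\end{equation}
boundaries included. Together these two strips form a fundamental domain for the translation by $2\Theta$.

\subsection{Comparing two solutions}
From now on in this section, $|G|=2n$ and $t$ is generic. Put $N=2n-k$, so that $2n\Theta=2\pi N$. As $j$ runs from $0$ to $n-1$, the maps $z\mapsto z+2j\Theta$ and $z\mapsto-2\Theta-z-2j\Theta$ describe the elements of $G$ of sign $1$ and $-1$. Summing~\eqref{eqf} thus gives
\begin{equation}\label{period}
f(z+2\pi N)=f(z)-\OS(z).
\end{equation}
Let $\cA$ be the field of meromorphic functions on $\cs$ that are algebraic over $\KK(X)$.

\begin{lemma}\label{lem:tame}
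A tame function that is periodic under $M\Lambda$, for some integer $M\geq1$, belongs to $\cs+\cA$.
\end{lemma}

\begin{proof}
The point $z=0$ of $E$ is defined over $\KK$. The covering $\cs/M\Lambda\to\cs/\Lambda$ is the multiplication by $M$ on $E$, so it is defined over $\KK$ too. Our function is rational on the covering curve, and its poles and polar parts are defined over $\KK$. Prescribing these polar parts is a linear system over $\KK$ in a Riemann--Roch space. It has a solution over $\cs$, hence one over $\KK$, and two solutions differ by a constant.
\end{proof}

For two functions on the torus $|x|=|y|=1$, we write $F\equiv F'$ if $F-F'$ is algebraic over $\KK(x,y)$.

\begin{prop}\label{prop:compare}
Let $h$ be tame and $iL$-periodic, and let $\lambda\in\qs$. If $f-\lambda h$ has a non-zero period in $2\pi\zs$, then
\[
KC^{(a)}\equiv(-1)^{a-1}\lambda\big(h(z_x)-h(z_y)\big),\qquad a=0,1,2.
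\]
\end{prop}

\begin{proof}
By~\eqref{period}, the tame function $\delta(z)=f(z+2\pi)-f(z)$ has period $2\pi N$, so it lies in $\cs+\cA$. Since $\sum_{j<N}\delta(z+2\pi j)=-\OS$ lies in $\cA$, so does $\delta$.

The symmetries of $f$ give $f(2c_0-z)=f(z+2\pi)$ and $(m-f)(2c_1-z)=(m-f)(z-2\pi)$. Hence $f(2c_a-z)-f(z)\in\cA$ for $a=0,1$. By~\eqref{deff}, this difference equals, up to an element of $\KK(X,Y)$,
\[
\big(Y(2c_0-z)-Y(z)\big)V_0(X)\qquad\text{or}\qquad\big(X(2c_1-z)-X(z)\big)V_1(Y).
\]
So $V_0$ and $V_1$ are algebraic over $\KK(x)$ and $\KK(y)$. Using~\eqref{deff} again,
\[
\Phi_0\equiv\Phi_2\equiv f(z_x),\qquad \Phi_{-1}\equiv\Phi_1\equiv f(z_y).
\]
By~\eqref{flux}, $KC^{(a)}\equiv(-1)^{a-1}(f(z_x)-f(z_y))$. Finally, $f-\lambda h\in\cs+\cA$ by Lemma~\ref{lem:tame}, and the unknown constant cancels in the difference.
\end{proof}

The dependence on $t$ is recovered by a counting argument. Let $F(x,y;t)$ be real-analytic for $(x,y)$ on the torus and $t$ in an interval, and assume that $F\equiv0$ for each generic $t$. Then each such $t$ provides a non-zero polynomial of $\KK_0[x,y,t,F]$ that vanishes at this value of $t$. There are only countably many such polynomials, so one of them serves for uncountably many $t$. By the identity theorem, it serves for all $t$. Thus \emph{$F$ is algebraic over $\KK_0(x,y,t)$.}

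\subsection{Three choices of $h$: proof of Theorem~\ref{thm:finite}}

\noindent{\bf Orbit sum zero.} If $\OS=0$, take $h=0$, as~\eqref{period} allows. Each $C^{(a)}$ is then algebraic. If $P$ lies on an axis, $m$ is fixed by a generator of $G$, so $\OS=0$.

\medskip
\noindent{\bf The quadrant.} Let $P\in\cR_b$ lie off the axes. Then $KQ=m-F_1(x)-F_2(y)$, where $F_1$ and $F_2$ count walks stopped when they first hit the horizontal and the vertical axis (the origin is counted in $F_1$). One of $F_1(X)$, $F_2(Y)$ is holomorphic on the closure of $\cH_b$, and we call it $h$. The other is holomorphic on the closure of $\cH_{b-1}$, and equals $m-h$ on the overlap. Lemma~\ref{lem:wedge} applies, with $c_b-c_{b-1}=\theta_b$. The summation that gave~\eqref{period} now gives
\[
h(z+2\pi N_b)=h(z)-\OS(z),\qquad N_b=n\theta_b/\pi .
\]
So $f-\lambda h$ has period $2\pi NN_b$ for $\lambda=N_b/N=\theta_b/(2\pi-\theta)$.

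If $b=1$, then $h(z_x)\equiv-F_1(x)$ and $h(z_y)=F_2(y)$. If $b\ne1$, then $h(z_x)=F_1(x)$ and $h(z_y)\equiv-F_2(y)$. In both cases $h(z_x)-h(z_y)\equiv(-1)^{b-1}KQ$. Proposition~\ref{prop:compare} and the counting argument prove the last statement of the theorem.

\medskip
\noindent{\bf D-finiteness.} Choose $\rho<1$ close to $1$, and a small interval of values of $t$, such that $\OS(x,Y_0(x))$ has no pole on $|x|=\rho$. Split its Laurent expansion on this circle as $D_+(x)+D_-(x)$, where $D_-$ collects the negative powers. Then $D_-$ is holomorphic for $|x|\geq\rho$, and the splitting extends $D_+$ meromorphically to $|x|\le1$. The functions $D_\pm$ are Cauchy integrals of an algebraic function along a fixed cycle. They satisfy Picard--Fuchs equations, that is, they are D-finite in $x$ and $t$.

Define $h=D_-(X)$ on $\cH_2$ and $h=\OS-D_+(X)$ on $\cH_0$. These agree along $\gamma_x$. The function $h$ is tame, since $D_+(X)$ has the polar parts of $\OS$ near $\gamma_x$ and is even about $c_0$. Apply Lemma~\ref{lem:wedge} with $a=0$, $b=2$ and $\mu=\OS$. As $\OS$ changes sign under the generators of $G$, we get $h(z+2\pi)=h(z)-2\,\OS(z)$. So $f-h/(2N)$ has period $2\pi N$, and
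\[
KC^{(a)}\equiv\frac{(-1)^{a-1}}{2N}\Big(D_-(x)+D_+\big(X_0(y)\big)\Big).
\]
Here $X_0(y)$ is the root of $K(\cdot,y)$ in the unit disc, which has modulus less than $\rho$ if $\rho$ is close enough to $1$. The right-hand side is D-finite, and by the counting argument the two sides differ by an algebraic function. \qed

\subsection{The corner of the cone, and Weyl models}\label{sec:weyl}
We first prove Remark~4. Let $e=(1,0)$ and $e'=(0,1)$. We show the starting point as a superscript, and use a tilde for walks with no step between $e$ and $e'$. Cutting a walk at its first such step gives
\[
C^{P}=\tilde C^{P}+tw_{e'-e}\,\tilde C^{P}_{e}\,C^{e'}+tw_{e-e'}\,\tilde C^{P}_{e'}\,C^{e},
\]
where absent steps have weight $0$. The three parts of $C^e$ and $C^{e'}$, and all their coefficients, are algebraic by Theorem~\ref{thm:finite}. So are $C^P_e$ and $C^P_{e'}$: reverse the walks, and note that the reversed model has an isomorphic group. Extracting the coefficients of $m_e$ and $m_{e'}$ gives a linear system for $\tilde C^P_e$ and $\tilde C^P_{e'}$. It has algebraic coefficients, and its matrix is the identity at $t=0$. Hence the three parts of $C^P-\tilde C^P$ are algebraic.

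\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
A chamber has angle $\theta=\pi/n$, so $\theta/(2\pi-\theta)=1/(2n-1)$. By the reflection principle~\cite{GZ}, $\sum_g\sign(g)\,Q\circ g=\OS/K$, and the terms of this sum are supported in distinct open chambers. Thus the sum over $g\neq g_0$ is the part of $\OS/K$ supported in $\cC$, and its part in $\cR_1$ is $Q$.

The part of a rational series formed of the positive powers of one variable is algebraic~\cite{Ge}. Applied to the half-planes $\cR_0\cup\cR_1$ and $\cR_1\cup\cR_2$, this shows that the part of $\OS/K$ in $\cR_a$ differs from $(-1)^{a-1}Q$ by an algebraic series. We conclude by Theorem~\ref{thm:finite} and Remark~4.
\end{proof}

\section{The nature of $C$ in each variable}\label{sec:nature}

We say that $m$ \emph{decouples} if $m=r_1(x,t)+r_2(y,t)$ on the surface $K=0$, for some rational functions $r_1,r_2$.

\begin{theorem}\label{thm:nature}
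Consider any model and any starting point in $\cC$.
\begin{enumerate}
\item The series $C$ is algebraic if and only if $G$ is finite and $\OS=0$.
\item If $G$ is finite, $C$ is D-finite in $x$, $y$ and $t$. Otherwise it is D-finite in none of them.
\item If $G$ is finite or $m$ decouples, $C$ is D-algebraic in $x$, $y$ and $t$. Otherwise it is D-algebraic in none of them.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}\\
1. These are the criteria that govern the quadrant. Among the 74 unweighted models started from $(1,1)$, we thus find 4 algebraic ones, 19 further D-finite ones, 9 further D-algebraic ones, and 42 that satisfy no polynomial differential equation in $t$.\\
2. The statements that concern $x$ and $y$ only are due to Elvey Price~\cite{EP}, for $i_0>0$ and $j_0\geq0$. Section~\ref{sec:x} reproves the negative ones for all starting points, with arguments taken from~\cite{DHRS,EP,HS,KR}.

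\subsection{From $t$ to $x$}

\begin{lemma}\label{lem:transfer}
If $C$ is D-finite (resp.\ D-algebraic) in $x$ or in $t$, then $B$ is D-finite (resp.\ D-algebraic) in $x$, for all but countably many fixed $t\in(0,1)$.
\end{lemma}

\begin{proof}
The two cases are identical, and we write the D-finite one. For the variable $x$, differentiate~\eqref{eqC} in $x$ and specialize $y$ and $t$.

Assume that $C$, hence $A(y)+B(x)$, is D-finite in $t$. Specialize one variable at a time to a point $x_0$ or $y_0$ of the unit circle at which the equation stays non-trivial. We find that $B(x)+A(y_0)$ and $A(y)-A(y_0)$ are D-finite in $t$. Adding $A(y_0)$ to all four series $\Phi_a$ does not affect~\eqref{flux}. So we may assume that $A$ and $B$ themselves are D-finite in $t$.

Now take $x$ and $y$ as independent variables, and set $t=1/S(x,y)$. Since~\eqref{flux} holds for complex $t$, the formulas~\eqref{deff} continue a germ of holomorphic function of $(x,y)$ along any path in $\cH_{-1}\cup\dots\cup\cH_2$ that avoids the zeros and poles of $X$ and $Y$. Over $\cH_2$ this germ is $B(x;1/S)$, which is D-finite \emph{in $y$}. Over $\cH_{-1}$ it is $m-A(y;1/S)$, which is D-finite \emph{in $x$}. Differential equations with rational coefficients survive analytic continuation. So $B(x;1/S)$ is D-finite in both variables. This property is kept under the algebraic change of coordinates from $(x,y)$ to $(x,t)$.
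\end{proof}

\subsection{Infinite groups: the negative statements}\label{sec:x}
Let $G$ be infinite. By Lemma~\ref{lem:angle}, there are uncountably many generic $t$ for which $\vt/\pi$ is irrational. Fix one. The translation $\sigma h(z)=h(z+2\Theta)$ then has infinite order on $E$. By~\eqref{eqf}, the function $b=\sigma f-f$ is elliptic for $\Lambda$. In view of Lemma~\ref{lem:transfer} and the symmetry between $x$ and $y$, it suffices to prove that $B$ is not D-finite, and that $m$ decouples if $B$ is D-algebraic.

\medskip
\noindent{\bf The series $B$ is not D-finite.} Otherwise, $f$ satisfies a linear differential equation with elliptic coefficients, so its poles lie in finitely many classes modulo $\Lambda$. The same then holds for $\delta(z)=f(z+2\pi)-f(z)$. But $\delta$ is $\sigma$-invariant, so it has no pole. Being doubly periodic, it is constant. As $f$ is even, $\delta(-2\pi-z)=-\delta(z)$, so $\delta=0$.

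Thus $f$ is elliptic for $\Lambda$, and its symmetries show that $A$ and $B$ are rational. Their poles lie in the open unit disc. The right-hand side of~\eqref{eqC} vanishes on the irreducible curve $E$. Hence $C$ is a polynomial divided by $d_1(x)d_2(y)$, where $d_1$ and $d_2$ have all their roots in the open unit disc. In the expansion of $C$ on the torus, the exponents of $x$ and $y$ are then bounded above. This is absurd: by repeating a suitable step, a walk can increase a positive coordinate of $P$ indefinitely.

\medskip
\noindent{\bf If $B$ is D-algebraic, then $m$ decouples.} Take a polynomial relation between $f,f',\dots,f^{(r)}$ over $\cs(X,Y)$, monic, whose leading monomial is minimal for a graded order. Let $\sigma$ act on its coefficients, and translate its $j$th variable by $b^{(j)}$. This gives a relation with the same leading term, hence the same polynomial. The partial derivatives of this polynomial are then invariant too, and one of them has degree exactly one. The coefficients of its linear part are $\sigma$-invariant elliptic functions, hence constants. We obtain $\cL b=\sigma g-g$, where $g$ is elliptic and $\cL\ne0$ is a differential operator with constant coefficients.

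Along each $\sigma$-orbit of $E$, the polar parts of $\sigma g-g$, translated to a common point, add up to zero. Since $\cL$ is injective on polar parts, the same holds for $b$. So there is a linear combination $h$ of translates of the Weierstrass zeta function and of its derivatives such that the elliptic function $b-(\sigma h-h)$ has no pole. In other words, $\sigma(f-h)-(f-h)$ is constant.

The even part $h_0$ of $h$ is elliptic, since the quasi-periods cancel. The even part $f-h_0$ of $f-h$ is $\sigma$-invariant, hence also even about $-\Theta$. So $m-h_0=(m-f)+(f-h_0)$ is elliptic and even about $-\Theta$. This means that $h_0$ is rational in $X$, and $m-h_0$ is rational in $Y$.

The coefficients of these two rational functions solve a system of polynomial equations and inequations over $\KK_0(t)$. They can thus be chosen in $\KK$, and then in $\KK_0(t)$ by averaging the identity over conjugates. Since $t$ is generic, $m$ decouples.

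\subsection{End of the proof of Theorem~\ref{thm:nature}}
Statement (2) is now proved. For (1), suppose that $C$ is algebraic. Then $G$ is finite, and $f$ is algebraic over $\cs(X)$ for generic $t$. By~\eqref{period}, the values $f(z)-j\,\OS(z)$, for $j\in\zs$, are taken at points with the same image under $X$. So $\OS$ vanishes on $E$ for generic $t$, hence identically. The converse is part of Theorem~\ref{thm:finite}.

It remains to show that $C$ is D-algebraic if $m=r_1+r_2$ decouples. We follow the method used for the quadrant in~\cite{BBMR,Dr}. The function
\[
F=f-r_1(X)=r_2(Y)-(m-f)
\]
is even about $0$ and about $-\Theta$. So it is an even elliptic function for the lattice $\Lambda'=2\Theta\zs+iL\zs$. By~\eqref{holo}, its polar parts are those of $-r_1(X)$ in one strip, and those of $r_2(Y)$ in the other.

Restrict $t$ to an interval on which these poles move analytically, keep their orders, and do not cross the boundaries. Let $\wp$ be the Weierstrass function of $\Lambda'$. Up to an additive constant, $F$ is a rational function of $\wp(z)$. Its coefficients are rational in the invariants of $\Lambda'$, the coefficients of the polar parts, and the values of $\wp$ and its derivatives at the poles.

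The numbers $L$ and $\vt$, the poles, the points $z_x$ and $z_y$, and the constant $dz/\eta$ are quotients of elliptic integrals with algebraic endpoints. Hence they are D-algebraic functions of $x,y,t$, and so are the coefficients of the polar parts. The function $\wp$ is D-algebraic in its argument and its two periods~\cite[Sec.~6]{BBMR}. So $f(z_x)-f(z_y)$, in which the additive constant cancels, is D-algebraic. By~\eqref{eqC},
\[
KC=m(x,y)-m(z_y)+f(z_y)-f(z_x),
\]
and $C$ is D-algebraic. \qed

\section{Walks ending at a prescribed position}\label{sec:point}

If $G$ is finite, all series $C_{P'}$ are D-finite by Theorem~\ref{thm:finite}. The converse holds in the strongest possible form.

\begin{theorem}\label{thm:point}
Assume that $G$ is infinite. For all $P,P'\in\cC$, the series $C_{P'}(t)$ is either zero or not D-finite.
\end{theorem}

We write $\eps=1-t$, $\ell=\log\eps$, and $\alpha=\pi/\Theta$. The function $\alpha$ tends to $\alpha_0=\pi/(2\pi-\theta)\in(1/2,1)$ as $\eps\to0$. By Lemma~\ref{lem:angle}, it is not constant. We shall see that the singular part of $C_{P'}$ at $t=1$ involves $\eps^{\alpha(\eps)}$, which produces arbitrarily high powers of $\ell$. Logarithms of this kind were found by Elvey Price, Nessmann and Raschel~\cite{EPNR} in an explicitly solvable family of quadrant models.

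\subsection{The kernel curve near $t=1$}
The steps generate $\zs^2$, unless $\cS$ consists of the four diagonal steps. Put $d=1$ in the first case and $d=2$ in the second. Let $T=L/d$ and $q=e^{-T}$.

\begin{lemma}\label{lem:tate}
The functions $\vt$ and $q$ are analytic at $\eps=0$, and $q$ has a simple zero there. The maps $X(\zeta+iT/2)$ and $Y(\zeta+iT/2)$, with values in $\mathbb P^1$, are holomorphic in $(\zeta,\eps)$ near $\cs\times\{0\}$. They are multiplied by $(-1)^{d-1}$ when $\zeta$ is replaced by $\zeta+iT$. Modulo $2\pi$ and $iT$, their zeros and poles are finitely many analytic functions of $\eps$, with distinct values at $\eps=0$.
\end{lemma}

\begin{proof}
The symmetric functions of $x_2$ and $x_3$ are analytic in $\eps$, and $(x_3-x_2)^2$ has a simple zero. Let $x_1,x_4$ be the other zeros of $\Delta$, with $|x_1|<1<|x_4|$. They are real, or infinite for $x_4$.

If $d=1$, then $S(-1,y)\neq1$ for $|y|=1$, so $\Delta(-1)\ne0$ at $t=1$. Hence $x_1$ and $x_4$ have distinct limits and are analytic in $\eps$. We put $\Xi=(1-X/x_4)/(X-x_1)$. If $d=2$, the map $(x,y)\mapsto(-x,-y)$ is the translation by $iT$, and we put $\Xi=X^{-2}$. In both cases, $\Xi$ is an even elliptic function of order two with periods $2\pi$ and $iT$. It has a double zero at $iT/2$ and a double pole at $\pi+iT/2$. So $\Xi(\zeta+iT/2)=\kappa\,\tau(\zeta)^2$, where $\kappa$ does not depend on $\zeta$ and
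\[
\tau(\zeta)=\tan\frac\zeta2\;\prod_{j\ge1}\frac{(1-q^je^{i\zeta})(1-q^je^{-i\zeta})}{(1+q^je^{i\zeta})(1+q^je^{-i\zeta})}.
\]
It follows that $\Xi(0)=-\kappa p$ and $\Xi(\pi)=-\kappa/p$, with $p=\prod_{j\geq1}\big(\frac{1-q^{j-1/2}}{1+q^{j-1/2}}\big)^4$. Thus
\[
\frac{(\Xi(0)-\Xi(\pi))^2}{\Xi(0)\,\Xi(\pi)}=(p-1/p)^2=256\,q+O(q^2).
\]
The right-hand side is an increasing function of $q\in(0,1)$, analytic at $0$. The left-hand side is symmetric in $x_2$ and $x_3$, so it is analytic in $\eps$, with a simple zero. This proves the claim on $q$. Also $\kappa^2=\Xi(0)\Xi(\pi)$ is analytic and non-zero, which gives the claim on $X$.

The same argument applies to $Y$, with the origin moved to $\vt$. At $z=\vt+iT/2$, the function $Y$ takes an analytic branch value if $d=1$, and is infinite if $d=2$. So $X$ is meromorphic in $\eps$ at this point, and so is $\kappa\tau(\vt)^2$. The derivative of $\tan^2(\zeta/2)$ at $\theta$ is finite and non-zero. By the implicit function theorem, $\vt$ is analytic.

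At $\eps=0$, our two maps are rational in $e^{i\zeta}$, of degree $2/d$, and tend to $\pm1$ as $\Im\zeta\to\pm\infty$. By Hurwitz's theorem, all their zeros and poles have finite limits. These zeros and poles correspond to points of $\mathbb P^1\times\mathbb P^1$ that do not depend on $t$. So two of them with the same limit coincide, and each is analytic in $\eps$.
\end{proof}

\subsection{Two integral formulas}
Let $u=q^\alpha$. We use the logarithmic derivative of a theta function:
\[
Z(z)=\frac\alpha2\cot\frac{\alpha z}2+2\alpha\sum_{l\ge1}\frac{u^{dl}}{1-u^{dl}}\sin(l\alpha z),\qquad |\Im z|<L .
\]
It extends meromorphically, with simple poles of residue $1$ on $\Lambda'=2\Theta\zs+iL\zs$. It has period $2\Theta$, and $Z(z+iL)=Z(z)-i\alpha$. For $0<\Im z<L$,
\begin{equation}\label{Z}
Z(z)=-\frac{i\alpha}2-i\alpha\sum_{l\ge1}\frac{e^{il\alpha z}-u^{dl}e^{-il\alpha z}}{1-u^{dl}} .
\end{equation}
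The function $\cK(z',z)=Z(z'-z)+Z(z'+z)+2\alpha z'/L$ is $iL$-periodic in $z'$. In $z$, it is even and $\Lambda'$-periodic. Integrals along periodic curves are taken upwards, over one period. Assuming $j_0>0$, we have
\begin{equation}\label{cauchy}
f(z)=\text{constant}-\frac1{2\pi i}\int_{\gamma_x}m(z')\,\cK(z',z)\,dz',\qquad z\in\cH_2 .
\end{equation}
Indeed, consider the $\Lambda'$-periodic function equal to $f$ on the first strip of~\eqref{holo} and to $f-m$ on the second. It is even, holomorphic off $\pm\gamma_x+\Lambda'$, and it jumps by $m$ across $\gamma_x$. The right-hand side of~\eqref{cauchy} has the same properties, so the difference is an elliptic function with no singularity.

Next, extract the coefficient of $m_{P'}$ from $C=(m-B-A)/K$ by integrating over the torus. In each of the three terms, compute one integration as a residue at a root of $K$, inside or outside the unit circle according to the sign of the relevant exponent. This gives
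\begin{equation}\label{coeff}
C_{P'}=\nu\left(\int_\Gamma m\,m_{-P'}\,dz-\int_{\Gamma'}f\,m_{-P'}\,dz-\int_{\Gamma''}(m-f)\,m_{-P'}\,dz\right).
\end{equation}
Here $\Gamma$ and $\Gamma'$ are boundary curves of $\cH_2$, the curve $\Gamma''$ is a boundary curve of $\cH_{-1}$, and $\nu=\pm\eta/(2\pi i\,dz)$. The sign of $\nu$ is the same for all curves: applied to the constant term of $1/K$, the computation gives the non-zero value $iL\nu$ on each of them. By Lemma~\ref{lem:tate}, $\nu$ is meromorphic at $\eps=0$.

Adding a constant to $f$ does not change~\eqref{coeff}, because $\nu\int_{\Gamma'}m_{-P'}\,dz$ and $\nu\int_{\Gamma''}m_{-P'}\,dz$ both equal the coefficient of $m_{P'}$ in $1/K$. By the residue theorem, $C_{P'}/(2\pi i\nu)$ is a signed sum of residues of $f\,m_{-P'}$ and $m\,m_{-P'}$ at zeros and poles of $X$ and $Y$. The moduli $|X|$ and $|Y|$ at these points do not depend on $t$. So the list of residues does not depend on $t$ either.

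\subsection{The expansion at $t=1$}
Call a function of $\eps>0$ \emph{expandable} if there is a formal series in $\eps^{-N_0}\cs[[\eps,u]][\ell]$, for some $N_0$, whose truncations approximate it to arbitrarily high order as $\eps\to0$.

\begin{prop}\label{prop:expand}
The function $C_{P'}$ is expandable.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tate}, each residue above is an integral over points $z=\zeta+i(j+\frac12)T$, where $j$ is an integer and $\zeta$ describes a small circle independent of $\eps$. It suffices to expand $f(z)$ uniformly on these circles, up to a term independent of $z$.

\medskip
\noindent{\bf Straightening the contour.} Choose $s_0\in(-\pi,0)$ and the circles so that, at $\eps=0$, the line $\Re z'=s_0$ avoids the poles of $m$, and the points $\pm z+\Lambda'$ avoid both this line and these poles. In~\eqref{cauchy}, move the contour to this line, and continue the formula in $z$. This adds an integer combination of residues of $m\cK$, at poles of $m$ and at points of $\pm z+\Lambda'$. The integers are the same for all small $\eps$, since no pole of $m$ crosses $\gamma_x$ or the line, and no point of $\pm z+\Lambda'$ crosses the line.

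The term $2\alpha z'/L$ of $\cK$ contributes only terms independent of $z$, and we drop it. For each integer $j$, the function $Z(\zeta+ijT)$ is meromorphic in $(\zeta,\eps,u)$, by its definition and by~\eqref{Z}. So the added residues are analytic in $(\eps,u)$.

Let $\mu(\zeta')=m(\zeta'+iT/2)$. Up to signs, the integral along the line is a sum of $2d$ integrals
\[
\int\mu(\zeta')\,Z(\zeta'\pm\zeta+ijT)\,d\zeta',\qquad \zeta'\in s_0+i[-R,\,T-R],
\]
where $R$ is a large constant. The part with $|\Im\zeta'|\le R$ is analytic in $(\eps,u)$.

\medskip
\noindent{\bf The long part of the contour.} For $R\le\Im\zeta'\le T-R$ we have
\[
\mu=\sum_{n\ge0}\big(a_ne^{in\zeta'}+b_nq^ne^{-in\zeta'}\big),\qquad
Z=\sum_{l\ge0}\big(a'_le^{il\alpha\zeta'}+b'_lu^le^{-il\alpha\zeta'}\big),
\]
with $b_0=b_0'=0$. The first series is a Fourier expansion. Its coefficients $a_n$ and $b_n$ are computed on the lines $\Im\zeta'=R_0$ and $\Im\zeta'=T-R_0$, for a suitable constant $R_0$. The second series comes from~\eqref{Z}. All coefficients are analytic in $(\eps,u)$ on a fixed polydisc. Increasing $R_0$ if necessary, they are $O(e^{nR_0})$ and $O(e^{lR_0})$ respectively. We take $R$ much larger than $R_0$.

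Multiply the two series and integrate termwise. The term $n=l=0$ gives a multiple of $T-2R$, which is $-\ell$ plus an analytic function. The other terms whose two exponents have the same sign have denominators $n+l\alpha$, and add up to an analytic function of $(\eps,u)$. The terms with opposite signs are
\[
a_nb'_l\;\frac{q^ne^{i(n-l\alpha)(s_0-iR)}-u^le^{i(n-l\alpha)(s_0+iR)}}{i(n-l\alpha)},
\]
and similar terms with $b_na'_l$. Fix an integer $M$. Bounding their integrands shows that those with $n>M$ and $l>M$ add up to $O(Tu^M)$.

Among the terms with $\min(n,l)\le M$, all but finitely many satisfy $|n-l\alpha|\ge1$ for all small complex $\eps$. These add up to an analytic function of $(\eps,u)$. Each remaining term is meromorphic in $\eps$ and analytic in $u$. Its pole at $\eps=0$ has order at most $r$, where $r<\infty$ is the order of vanishing of $\alpha-\alpha_0$. Finally, the terms added when $M$ increases lie in $\eps^{-r}(\eps^M,u^M)\,\cs[[\eps,u]]$. So these partial sums converge to a formal series with the required property.
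\end{proof}

\subsection{Logarithms: proof of Theorem~\ref{thm:point}}
Assume that $C_{P'}\neq0$. We use Theorems~1 and~6 of Denisov and Wachtel~\cite{DW}. They apply to a centred, strongly aperiodic lattice walk with bounded steps, in a planar cone whose opening after decorrelation is $\pi/\alpha_0<2\pi$. The probability of going from $P$ to $P'$ in $n$ steps inside the cone is then equivalent to $c\,n^{-1-\alpha_0}$. The constant $c$ is positive if the walk from $P$, and the reversed walk from $P'$, can go to infinity along an interior direction.

Here this condition holds: repeat a step that increases a positive coordinate. We apply the result to the lazy walk, which stays put with probability $1/2$ and is strongly aperiodic on the lattice generated by $\cS$. Its generating function is $\frac2{2-t}C_{P'}(\frac t{2-t})$. We conclude that $C_{P'}(1)$ is finite, and that
\begin{equation}\label{DW}
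C_{P'}(1)-C_{P'}(t)\asymp\eps^{\alpha_0}.
\end{equation}

Since $u/\eps^{\alpha}$ is analytic and non-zero at $\eps=0$, Proposition~\ref{prop:expand} gives an expansion
\begin{equation}\label{exp}
C_{P'}\sim\sum_{l\ge0}F_l(\eps,\ell)\,\eps^{l\alpha},\qquad F_l\in\eps^{-N_0}\cs[[\eps]][\ell],
\end{equation}
where the degrees of the $F_l$ in $\ell$ are bounded. Write $\alpha-\alpha_0=\delta_r\eps^r+\cdots$, with $\delta_r\neq0$. Substituting $\eps^{l\alpha}=\eps^{l\alpha_0}\exp(l(\alpha-\alpha_0)\ell)$ turns~\eqref{exp} into a series $\hat C=\sum_\beta\eps^\beta p_\beta(\ell)$. Here the $p_\beta$ are polynomials, and only finitely many exponents $\beta$ lie below any bound.

This substitution is injective on series of the form~\eqref{exp}. To see this, give $\eps^\beta\ell^e$ the weight $\beta-re$, and put $\xi=\eps^r\ell$. The part of lowest weight of $\eps^v\ell^e\eps^{l\alpha}$ is $\eps^{v+l\alpha_0-re}\,\xi^e\exp(l\delta_r\xi)$. In a non-zero series, finitely many terms have the minimal weight, and they have distinct pairs $(l,e)$. The functions $\xi^e\exp(l\delta_r\xi)$ are linearly independent, so these terms do not cancel.

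Now suppose that $C_{P'}$ is annihilated by a non-zero linear differential operator $\cL$ with polynomial coefficients. As $C_{P'}$ is bounded in the unit disc, its $j$th derivative is $O(\eps^{-j})$. If a truncation of $\hat C$ leaves a remainder $O(\eps^M)$, the Landau--Kolmogorov inequality on $[\eps/2,\eps]$ bounds the $j$th derivative of this remainder by $O(\eps^{M/2-j-1})$. So the expansion can be differentiated termwise, and $\cL\hat C=0$.

After multiplication by a power of $\eps$, we can write $\cL=\sum_{j\geq0}\eps^j\cL_j(\eps\,d/d\eps)$, with polynomials $\cL_j$ and $\cL_0\neq0$. Then
\[
\cL_0(\beta+\partial_\ell)\,p_\beta=-\sum_{j\ge1}\cL_j(\beta-j+\partial_\ell)\,p_{\beta-j}.
\]
So $\deg p_\beta$ exceeds the previous degrees by at most the multiplicity of $\beta$ as a root of $\cL_0$. Hence the degrees of the $p_\beta$ are bounded, and $\partial_\ell^D\hat C=0$ for some $D$.

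On the $l$th term of~\eqref{exp}, the operator $\partial_\ell$ acts by sending $F_l$ to $(\partial_\ell+l(\alpha-\alpha_0))F_l$. By injectivity, $(\partial_\ell+l(\alpha-\alpha_0))^DF_l=0$ for each $l$. Looking at the leading coefficient in $\ell$ gives $F_l=0$ for all $l\ge1$. Thus $\hat C$ involves only integer powers of $\eps$. This contradicts~\eqref{DW}, because $1/2<\alpha_0<1$. \qed

\section{Questions, perspectives}\label{sec:final}

\subsection{About the present paper}
Our proof of Theorem~\ref{thm:finite} does not produce minimal polynomials. For the square and diagonal lattices, \cite{BM16} gives the degree $72$ and rational parametrizations, and for king walks \cite{BMW} gives the degree $216$. Can the degree be expressed in terms of $n$, $k$ and the family of kernel curves? It would also be desirable to explain by a bijection why $(2n-k)\,C_{P'}-k\,Q_{P'}$ is algebraic when $P$ and $P'$ lie in the first quadrant.

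\subsection{Perspectives}
\begin{itemize}
\item Theorem~\ref{thm:point} does not cover the series that counts all walks by their length, regardless of the endpoint. Is it non-D-finite whenever $G$ is infinite? And when $C$ is not D-algebraic, can one of the series $C_{P'}$ be D-algebraic?
\item The last step of the proof of Theorem~\ref{thm:point} uses the fact that $\alpha_0$ is not an integer. In the quadrant, the corresponding exponent $\pi/\theta$ can be an integer. Does the theorem hold there for all weights?
\item Lemma~\ref{lem:wedge} applies to cones made of any number of quadrants, which are studied in~\cite{EP}. We expect Theorem~\ref{thm:finite} to hold for an odd number of quadrants, with $2\pi-\theta$ replaced by the total angle of the cone.
\end{itemize}

\end{document}
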